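# A short proof of the threshold classification for the energy-critical wave equation in dimensions $d\ge 6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Li and Zhang that classifies solutions of the focusing energy-critical wave equation at the ground state energy, for $d\ge6$ and without radial symmetry. The proof uses no high-order approximate solutions, weighted spaces, modulation theory or profile decomposition. We assume neither exponential convergence to the ground state nor scattering below its energy. Both are proved along the way.

## 1. Introduction

Fix $d\ge6$ and put
$$a=\tfrac{d-2}2,\qquad p=\tfrac{d+2}{d-2}\in(1,2],\qquad q=\tfrac{2(d+1)}{d-2},\qquad r=\tfrac{2(d+1)}{d-1}.$$
We consider real solutions of
$$\Box u:=u_{tt}-\Delta u=f(u):=|u|^{p-1}u,\qquad \vec u=(u,u_t)\in\mathcal H:=\dot H^1\times L^2(\mathbb R^d).$$
The energy is $E=\frac12\|\vec u\|_{\mathcal H}^2-\frac1{p+1}P$, where $P=P(u)=\int|u|^{p+1}$. The ground state
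$$W=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-a}\in H^1$$
is a stationary solution. It has $P_W:=P(W)=\|\nabla W\|_2^2$ and energy $E_W=P_W/d$.

The *symmetries* are generated by spacetime translations, the scalings $\lambda^au(\lambda t,\lambda x)$, change of sign and time reversal. Let $\mathcal M\subset\mathcal H$ be the orbit of $\vec W=(W,0)$. Write $(T_-,T_+)$ for the maximal lifespan, and $S(I)=L^q(I\times\mathbb R^d)$. A solution *scatters forward* if its $S$ norm is finite near $T_+$, and similarly backward.

**Theorem** (Li–Zhang [LZ, Theorems 1.3 and 1.4]). *There are radial solutions $W^\pm$ of energy $E_W$ with $T_+=\infty$ such that $\vec W^\pm(t)\to\vec W$ in $\mathcal H$ as $t\to\infty$, and*
$$\|\nabla W^-(t)\|_2<\|\nabla W\|_2<\|\nabla W^+(t)\|_2 .$$
*The solution $W^-$ is global and scatters backward, whereas $T_-(W^+)>-\infty$.*

*Moreover, let $u$ be any solution of energy $E_W$.*

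*(a) If $\|\nabla u(0)\|_2<\|\nabla W\|_2$, then $u$ is global, and either $u\in S(\mathbb R)$ or $u=W^-$ up to symmetries.*

*(b) If $\|\nabla u(0)\|_2=\|\nabla W\|_2$, then $u=W$ up to symmetries.*

*(c) If $\|\nabla u(0)\|_2>\|\nabla W\|_2$ and $u(0)\in L^2$, then either the lifespan is bounded or $u=W^+$ up to symmetries.*

### Previous proofs

For $d=3,4,5$, Kenig and Merle [KM] described the dynamics below $E_W$, and Duyckaerts and Merle [DM] proved the theorem above. In high dimensions the nonlinearity is not Lipschitz in the usual energy-level Strichartz spaces. Li and Zhang overcome this with approximate solutions of high order, weighted Sobolev spaces with at least $3d$ derivatives, power series, dyadic fractional estimates and repeated improvement of decay rates.

They also take over from [DM], without repeating its proof, the exponential convergence of the exceptional solutions to a ground state [LZ, Proposition 1.5]. That step rests on profile decomposition, modulation theory and the extension of [KM] to $d\ge6$, for which [BCLPZ] provides the Cauchy theory. I know of no other proof for $d\ge6$. The alternative high-dimensional argument of [CFR] concerns the Schrödinger equation.

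### What is new

The statement is that of [LZ]. The proof is simplified in three places.

1. **The stable manifold (Section 3).** Near $W$, energy conservation bounds the energy norm of $u-W$ by its $L^2$ norm. We may therefore work in $H^{1/2}\times H^{-1/2}$, where the required Lipschitz bound is Hölder's inequality. One invariant cone gives both existence and uniqueness of $W^\pm$. This section replaces all the machinery of [LZ] listed above.
2. **Exponential convergence (Section 4).** We estimate the length $\int\|u_t\|_2\,dt$ of the orbit. It controls the energy flux and is itself controlled by a virial identity. This replaces modulation theory and needs no compactness of the orbit.
3. **Compactness (Section 5).** Bessel's inequality and the pigeonhole principle replace the linear and nonlinear profile decompositions.

Several ideas are borrowed. The overall plan, and the use of the vanishing of virial errors on $\mathcal M$, come from [DM]. Invariant cones go back to Hadamard; see [NS] for solitons. Estimating differences in $L^r_{t,x}$ is a classical uniqueness device [SS]. No-return arguments without compactness appear in [KNS]. Section 5 uses Bourgain's bubbles [Bo], weak continuity of the flow as in [BG], and the minimal solutions of [KM]. Its rigidity argument streamlines ideas of [KM, DKM, DJKM].

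## 2. Standard tools

Besides textbook facts, we use the following five results. Here $D=\sqrt{-\Delta}$ and $X=H^{1/2}\times H^{-1/2}$.

**(F1) Strichartz estimates and the chain rule** [Sz, GV, CW]. On any time interval containing $t_0$,
$$\|\vec u\|_{L^\infty\mathcal H}+\|u\|_{S}+\|D^{-1/2}\nabla_{t,x}u\|_{L^r_{t,x}}\lesssim\|\vec u(t_0)\|_{\mathcal H}+\|D^{1/2}\Box u\|_{L^{r'}_{t,x}},\tag{2.1}$$
$$\|\vec h\|_{L^\infty X}+\|h\|_{L^r_{t,x}}\lesssim\|\vec h(t_0)\|_X+\|\Box h+h\|_{L^{r'}_{t,x}+L^1_tL^2_x},\tag{2.2}$$
$$\|D^{1/2}f(u)\|_{L^{r'}_{t,x}}\lesssim\|u\|_S^{p-1}\|D^{1/2}u\|_{L^r_{t,x}}.$$
In particular, the $L^\infty\mathcal H$ and $S$ norms of a solution control all the norms in (2.1).

**(F2) Cauchy theory** [BCLPZ, Section 3]; see also [KM, Section 2]. Data in $\mathcal H$ generate a unique maximal solution, and the norms in (2.1) are finite on compact subintervals. Energy is conserved, and the speed of propagation is at most one. Forward scattering implies $T_+=\infty$. Small data give global solutions whose norms in (2.1) are $O(\|\vec u(0)\|_{\mathcal H})$.

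Suppose $u$ has finite $L^\infty\mathcal H$ and $S$ norms on a closed, possibly unbounded, interval $I\ni0$, and $\vec u_n(0)\to\vec u(0)$ in $\mathcal H$. Then $u_n$ exists on $I$ for large $n$ and converges to $u$ in both norms.

**(F3) The sharp Sobolev inequality with remainder** [BE]. For $u\in\dot H^1$,
$$\|\nabla u\|_2^2-P_W^{2/d}\|u\|_{p+1}^2\gtrsim\inf_{c\ge0,\ (Q,0)\in\mathcal M}\|\nabla(u-cQ)\|_2^2 .$$

**(F4) The refined Sobolev inequality** [GMO]. With $\pi_N$ the Littlewood–Paley projections,
$$\|g\|_q^q\lesssim\|D^{1/2}g\|_r^r\,\big(\sup_NN^{-a}\|\pi_Ng\|_\infty\big)^{q-r}.$$

**(F5) Pohozaev's theorem** [St, Theorem III.1.3]. On a ball $B$, the only solution $v\in H_0^1(B)$ of $-\Delta v=f(v)$ is zero.

Put $\mathcal L=\frac12(|\nabla u|^2-u_t^2)-\frac1{p+1}|u|^{p+1}$, and let $e=u_t^2+\mathcal L$ be the energy density. Solutions satisfy the usual distributional identities
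$$\begin{aligned}
\partial_te&=\operatorname{div}(u_t\nabla u),\\
\partial_t(u_t\partial_ju)&=\operatorname{div}(\partial_ju\,\nabla u)-\partial_j\mathcal L,\\
\partial_t(uu_t)&=\operatorname{div}(u\nabla u)+u_t^2-|\nabla u|^2+|u|^{p+1}.
\end{aligned}\tag{2.3}$$
To justify them, mollify in $x$. By (F1), the error $f(u)_\varepsilon-f(u_\varepsilon)$ tends weakly to zero in $L^{r'}_t\dot W^{1/2,r'}_x$, while $\nabla_{t,x}u_\varepsilon$ converges strongly in the dual space.

Define
$$\delta=(P_W-P)/d,\qquad\mathcal A=\{\vec u\in\mathcal H:\ E\le E_W,\ \delta\ge0\}.$$

**Lemma 1.**

*(i) If $E\le E_W$, then $\delta$ has the sign of $\|\nabla W\|_2-\|\nabla u\|_2$ and vanishes only on $\mathcal M$. The flow preserves this sign.*

*(ii) On $\mathcal A$ we have $\|\vec u\|_{\mathcal H}^2\le dE$. If $\phi_n\in\mathcal A$ and $\phi_n\rightharpoonup\phi$, then $\phi\in\mathcal A$ and*
$$E(\phi_n)\ge E(\phi)+\tfrac1d\|\phi_n-\phi\|_{\mathcal H}^2+o(1).$$

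*(iii) If $E=E_W$, then $2\delta=\|\vec u\|_{\mathcal H}^2-P$ and $\|u_t\|_2\le\operatorname{dist}(\vec u,\mathcal M)\lesssim|\delta|$.*

*Proof.* Put $\theta=P/P_W$. By (F3) and $E\le E_W$,
$$\theta^{1-2/d}\le\frac{\|\nabla u\|_2^2}{P_W}\le\frac{\|\vec u\|^2_{\mathcal H}}{P_W}\le\frac2d+\Big(1-\frac2d\Big)\theta .$$
This identifies the sign of $\delta$. The two ends differ by $O((\theta-1)^2)$, uniformly in $\theta\ge0$. Hence (F3) gives $\|\vec u-c(Q,0)\|_{\mathcal H}\lesssim|\delta|$ for some $c\ge0$ and $(Q,0)\in\mathcal M$. Comparing $L^{p+1}$ norms gives $|c-1|\lesssim|\delta|$, so $\operatorname{dist}(\vec u,\mathcal M)\lesssim|\delta|$. Since $\mathcal M$ consists of equilibria, (i) follows. The identity in (iii) restates $E=E_W$.

For (ii), (F3) gives $P\le\theta^{2/d}\|\nabla u\|_2^2$ for every $u$. Thus $dE\ge\|\vec u\|^2_{\mathcal H}$ when $\theta\le1$. By the Brezis–Lieb lemma, $P(\phi_n)=P(\phi)+P(\phi_n-\phi)+o(1)$, and likewise for $E$. Now apply the same estimate to $\phi_n-\phi$, for which $\theta\le1+o(1)$. ∎

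**Lemma 2** (weak limits). *Let $u_n$ be solutions on compact intervals $I_n$, with bounded $L^\infty\mathcal H$ and $S$ norms. Suppose the endpoints of $I_n$ converge to those of a possibly unbounded interval $I$. Extend $u_n$ to $\mathbb R$ by free waves, and let $u_n^-$ be the free wave used before $I_n$.*

*Along a subsequence, $u_n^-\rightharpoonup U^-$ in energy norm, and $\vec u_n(t)\rightharpoonup\vec U(t)$ for every $t$, where $U$ is a solution on $I$. If the energy norm $\|U^-\|$ is below a dimensional constant, then $\|U\|_{S(\mathbb R)}\le C_d\|U^-\|$.*

*Proof.* We have
$$u_n(t)=u_n^-(t)+\int_{-\infty}^t\frac{\sin((t-s)D)}{D}F_n(s)\,ds,\qquad F_n=1_{I_n}f(u_n),$$
and $D^{1/2}F_n$ is bounded in $L^{r'}_{t,x}$. Take weak limits of $u_n^-$ and $F_n$. The formula passes to the limit by (2.1), and Rellich's theorem identifies the limit of $F_n$ as $1_If(U)$.

Let $k(t)=\|U\|_S+\|D^{1/2}U\|_{L^r}$, with norms taken over $(-\infty,t)$. Then $k$ is continuous, $k(-\infty)=0$, and $k\lesssim\|U^-\|+k^p$ by (F1). A continuity argument proves the last assertion. ∎

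## 3. The stable manifold

Say that $u$ *converges exponentially* if $T_+=\infty$ and $\|\vec u(t)-\vec W\|_{H^1\times L^2}=O(e^{-\gamma t})$ for some $\gamma>0$. Such a solution has energy $E_W$.

**Proposition 3.** *Up to time translation, exactly two solutions other than $W$ converge exponentially. They are radial. One, $W^-$, has $\delta>0$, and the other, $W^+$, has $\delta<0$.*

The perturbation $v=u-W$ solves $v_{tt}+Lv=\mathcal N(v)$, where
$$L=-\Delta-pW^{p-1},\qquad\mathcal N(v)=f(W+v)-f(W)-f'(W)v .$$
Since $1<p\le2$, we have $|\mathcal N'(v)|\le p|v|^{p-1}$. Therefore
$$E(\vec W+\vec v)-E_W=\tfrac12\|\vec v\|_{\mathcal H}^2-\tfrac p2\int W^{p-1}v^2+O(\|\nabla v\|_2^{p+1}).$$
Hence there is $\eta_0>0$ such that
$$\|\vec v\|_{\mathcal H}\le\eta_0\quad\Longrightarrow\quad\|\vec v\|_{H^1\times L^2}^2\lesssim\|v\|_2^2+|E(\vec W+\vec v)-E_W|.\tag{3.1}$$

**The linear flow.** The essential spectrum of $L$ is $[0,\infty)$, and $\langle LW,W\rangle<0$. The second variation of the Sobolev inequality at $W$ gives $L\ge0$ on $\{W^p\}^\perp$. So $L$ has exactly one negative eigenvalue $-\omega^2$. Its normalized eigenfunction $Y$ is positive and radial, and $L\ge0$ on $Y^\perp$.

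Let $\Phi(t)$ be the flow of $h_{tt}+Lh=0$. For $z=(h,\dot h)\in X$, set
$$\vec Y=(Y,-\omega Y),\qquad\alpha(z)=\tfrac12\langle h-\dot h/\omega,Y\rangle,\qquad\Pi z=z-\alpha(z)\vec Y .$$
Then $\Phi$ preserves $\ker\alpha=\mathbb R(Y,\omega Y)\oplus(Y^\perp\times Y^\perp)$. For large $C$, the $H^{\pm1/2}$ norms are equivalent to $\|(L+C)^{\pm1/4}\cdot\|_2$. The spectral theorem therefore gives
$$\Phi(-t)\vec Y=e^{\omega t}\vec Y,\qquad\|\Phi(-t)\Pi z\|_X\le C_0(1+t)\|\Pi z\|_X\qquad(t\ge0).\tag{3.2}$$

Define an equivalent norm on $X$, and a cone, by
$$|z|=\max\{|\alpha(z)|,\ \kappa\|\Pi z\|_X\},\qquad\Gamma=\{z:\ |z|=|\alpha(z)|\}.$$
Since $\langle W^p,Y\rangle>0$, we can fix $\kappa$ so large that
$$\langle W^p,h\rangle/\alpha(z)\ge c>0\qquad\text{for }z=(h,\dot h)\in\Gamma\setminus\{0\}.\tag{3.3}$$

**Lemma 4.** *Given $0<\gamma<\omega$, there are $T,\eta>0$ and $K<e^{\gamma T}$ with the following property. Suppose two solutions satisfy $\|\vec u_i(t)-\vec W\|_{H^1\times L^2}\le\eta$. Then they exist on $[t-T,t]$ and are $\eta_0$-close to $W$ there in $L^\infty\mathcal H$ and in $S$. Their difference $z=\vec u_1-\vec u_2$ satisfies $|z(s)|\le C_T|z(t)|$ on that interval, and:*

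*(i) if $z(t)\in\Gamma$, then $z(t-T)\in\Gamma$ and $\alpha(z(t-T))=\beta\,\alpha(z(t))$ with $\beta\ge2$;*

*(ii) if $z(t-T)\notin\Gamma$, then $|z(t-T)|\le K|z(t)|$.*

*Proof.* Put $K=C_0(1+T)+1$, and choose $T$ with $2\le K<e^{\gamma T}<e^{\omega T}-1$. By (F2), $v_i=u_i-W$ tends to zero in $L^\infty\mathcal H$ and $S$ on $[t-T,t]$, uniformly as $\eta\to0$. Since $\frac1{r'}=\frac{p-1}q+\frac1r$, Hölder's inequality gives
$$\|\mathcal N(v_1)-\mathcal N(v_2)\|_{L^{r'}_{t,x}}\lesssim(\|v_1\|_S+\|v_2\|_S)^{p-1}\|v_1-v_2\|_{L^r_{t,x}}.$$
The last norm is finite because $H^1\subset L^r$.

The potential is bounded, so by Gronwall's lemma (2.2) holds for $\partial_t^2+L$ on this interval, with a constant depending on $T$. Apply it first to $z$, absorbing the nonlinear term, and then to $z(s)-\Phi(s-t)z(t)$. For small $\eta$ we obtain $|z(s)|\le C_T|z(t)|$ and
$$|z(t-T)-\Phi(-T)z(t)|\le|z(t)|.$$
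By (3.2), it follows that
$$|\alpha(z(t-T))-e^{\omega T}\alpha(z(t))|\le|z(t)|,\qquad\kappa\|\Pi z(t-T)\|_X\le K|z(t)|.$$
These two inequalities give (i) and (ii). ∎

*Proof of Proposition 3. Uniqueness.* Let $u_1,u_2$ converge exponentially, with a common rate $\gamma<\omega$. We claim that
$$\vec u_1(t_1)-\vec u_2(t_2)\in\Gamma\qquad\text{for all large }t_1,t_2.\tag{3.4}$$
Put $z_k=\vec u_1(t_1+kT)-\vec u_2(t_2+kT)$. If $z_0\notin\Gamma$, then no $z_k$ lies in $\Gamma$, by (i). Then (ii) gives $|z_0|\le K^k|z_k|\to0$, a contradiction.

Apply (3.4) to $W$ and an exponentially convergent $u=W+v\ne W$. For large $t$ we have $\vec v(t)\in\Gamma\setminus\{0\}$, and (3.1) gives
$$\|\nabla u\|_2^2-\|\nabla W\|_2^2=2\langle W^p,v\rangle+O(\alpha(\vec v)^2).$$
By (3.3), $\alpha(\vec v(t))$ eventually has the sign of $-\delta$. It also tends to zero. So if two such solutions have the same sign of $\delta$, the intermediate value theorem gives large $t_1,t_2$ with $\alpha(\vec u_1(t_1)-\vec u_2(t_2))=0$. By (3.4), $\vec u_1(t_1)=\vec u_2(t_2)$.

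*Existence.* Use Lemma 4 with $\gamma=\omega/2$. For small $\varepsilon\ne0$, let $u$ be the radial solution with data $\vec W+\varepsilon\vec Y$. Its energy is $E_W+O(\varepsilon^2)$. Put $z_k=\vec u(-kT)-\vec W$.

As long as $\|z_k\|_{H^1\times L^2}\le\eta$, part (i) shows that the next iterate lies in $\Gamma$, and that $\alpha$ keeps its sign and at least doubles. So there is a largest $n$ such that this bound holds for all $k\le n$. By (3.1) and $|z_k|\ge|\varepsilon|$,
$$\|z_k\|_{H^1\times L^2}\sim|z_k|\qquad(k\le n+1).$$
Since $|z_{k+1}|\le C_T|z_k|$, we get $|\alpha(z_n)|\gtrsim\eta/C_T$, and $n\to\infty$ as $\varepsilon\to0$.

The translates $u_\varepsilon=u(\cdot-nT)$ therefore satisfy, uniformly in $\varepsilon$,
$$|\alpha(\vec u_\varepsilon(0)-\vec W)|\gtrsim1,\qquad\|\vec u_\varepsilon(t)-\vec W\|_{H^1\times L^2}\lesssim2^{-t/T}\quad(0\le t\le nT).$$
Here Lemma 4 and (3.1) cover the times between multiples of $T$.

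Let $\varepsilon\to0^\pm$ and apply Lemma 2 on each $[0,kT]$. A diagonal subsequence gives radial solutions $W^\pm\ne W$ that converge exponentially and satisfy $\pm\alpha(\vec W^\pm(kT)-\vec W)\ge0$ for all $k\ge0$. The sign rule from the uniqueness proof gives $\mp\delta>0$. ∎

## 4. Finite length and exponential convergence

Throughout this section $E=E_W$. For an interval $J$, let
$$\Lambda(J)=\int_J\|u_t\|_2\,dt .$$

**Lemma 5.** *Suppose that $\delta(t_n)\to0$ for some $t_n\to T_+$, that*
$$\Lambda([t,T_+))\le C\|u_t(t)\|_2\quad\text{for $t$ near }T_+,\tag{4.1}$$
*and that $Q:=u(t)+\int_t^{T_+}u_t\,ds$ is nonzero. Then, up to symmetries, $u$ converges exponentially.*

*Proof.* The derivative of the left side of (4.1) is $-\|u_t\|_2$. Hence
$$\|u(t)-Q\|_2\le\Lambda([t,T_+))\lesssim e^{-t/C}.$$
By Lemma 1(iii), $\vec u(t_n)-(Q_n,0)\to0$ for some $(Q_n,0)\in\mathcal M$. Since $Q_n\rightharpoonup Q\ne0$, the scales and centres of $Q_n$ stay in a compact subset of $(0,\infty)\times\mathbb R^d$. So $(Q,0)\in\mathcal M$ and the convergence is strong.

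Normalize $Q=W$. By (F2), $T_+=\infty$. By (3.1), $\|\vec u(t)-\vec W\|_{H^1\times L^2}\lesssim e^{-ct}$ whenever $\|\vec u(t)-\vec W\|_{\mathcal H}\le\eta_0$. A continuity argument starting at a large $t_n$ finishes the proof. ∎

**Proposition 6.** *If $\delta<0$, $u(0)\in L^2$ and $T_+=\infty$, then $T_->-\infty$ and, up to symmetries, $u$ converges exponentially.*

*Proof.* We use Levine's concavity argument [Le], as in [DM]. Put $y=\|u\|_2^2>0$. By (2.3) and Lemma 1,
$$y''=4\|u_t\|_2^2+4|\delta|,\qquad\|u_t\|_2^2\le\|\vec u\|_{\mathcal H}^2-P_W=(d-2)|\delta|.$$
Cauchy–Schwarz gives $yy''\ge\frac{d-1}{d-2}(y')^2$. Thus $y^{-1/(d-2)}$ is positive and concave on $(T_-,\infty)$, which forces $y'\le0$. If $T_-=-\infty$, it forces $y$ to be constant, contradicting $y''>0$.

By Lemma 1(iii),
$$\Lambda([t,\infty))\lesssim\int_t^\infty|\delta|\,ds\le-\tfrac14y'(t)\le\|u(t)\|_2\|u_t(t)\|_2 .$$
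Since $y$ decreases, (4.1) holds. Also $\delta(t_n)\to0$ along some $t_n\to\infty$. Then $\|u_t(t_n)\|_2\to0$, so $\|Q-u(t_n)\|_2<\|u(t_n)\|_2$ for large $n$. Hence $Q\ne0$, and Lemma 5 applies. ∎

Define the tail
$$\tau_R(\vec u)=\|\nabla_{t,x}u\|_{L^2(|x|>R)}+\|u\|_{L^{p+1}(|x|>R)}.$$

**Proposition 7.** *Suppose $\delta\ge0$ and $\liminf_{t\to T_+}\delta=0$. Then, up to symmetries, $u$ converges exponentially. If also $\liminf_{t\to T_-}\delta=0$, then $u$ is stationary.*

*Proof.* Recall that $\mathcal A$ is bounded in $\mathcal H$.

*Step 1: small tails bound the length.* Take $\chi\in C_c^\infty$ equal to one on the unit ball, and put
$$V_R=\int\chi(x/R)\,u_t\Big(x\cdot\nabla u+\frac{d-1}2u\Big)dx,\qquad|V_R|\lesssim R\|u_t\|_2 .$$
By (2.3),
$$-V_R'=\tfrac12(\|\vec u\|_{\mathcal H}^2-P)+B_R(\vec u)=\delta+B_R(\vec u).$$
Here $B_R$ is an integral over $|x|>R$. Its integrand is a combination, with uniformly bounded coefficients, of products of two first derivatives, of $|u|^{p+1}$, and of $u\nabla u\cdot\nabla[\chi(x/R)]$. Writing $\tau=\tau_R(\vec u)$, Hölder's inequality gives $|B_R(\vec u)|\lesssim\tau^2$.

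Applied to stationary solutions, the identity shows that $B_R$ vanishes on $\mathcal M$. Subtracting its value at a point of $\mathcal M$ within $O(\delta)$ of $\vec u$ gives $|B_R(\vec u)|\lesssim(\tau+\delta)\delta$. Use the first bound if $\tau\le\delta$, and the second otherwise. In both cases $|B_R(\vec u)|\lesssim\tau\delta$. So there is a dimensional constant $\tau_*>0$ such that
$$\tau_R(\vec u)\le\tau_*\quad\Longrightarrow\quad-V_R'\ge\delta/2\gtrsim\|u_t\|_2 .\tag{4.2}$$

*Step 2: the length bounds the tails.* Given $0<\varepsilon<1$, choose a smooth $0\le\zeta\le1$ that vanishes near the origin, equals one for $|x|\ge1$, and has $\|\nabla\zeta\|_d\le\varepsilon$. A slowly varying function of $\log|x|$ does this. Put $\zeta_R=\zeta(\cdot/R)$ and $E_R=\int\zeta_R^2e$. Hölder's inequality and (F3) give
$$\|u\nabla\zeta_R\|_2\lesssim\varepsilon,\qquad\int\zeta_R^2|u|^{p+1}\le P^{2/d}\|\zeta_Ru\|_{p+1}^2\le\|\nabla(\zeta_Ru)\|_2^2 .$$
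Hence $E_R\ge\frac1d\|\zeta_R\vec u\|_{\mathcal H}^2-C\varepsilon$. Using also (2.3), we get
$$\tau_R(\vec u)^2\lesssim|E_R|+\varepsilon,\qquad|E_R'|\le C_\varepsilon R^{-1}\|u_t\|_2 .$$

Suppose $\sigma:=\|\vec u(0)-\vec W\|_{\mathcal H}\le\varepsilon$. Then $|E_R(0)|\lesssim\varepsilon$ once $R$ exceeds a constant depending on $\varepsilon$. For a compact interval $J\ni0$, take $R=C'_\varepsilon(1+\Lambda(J))$ with $C'_\varepsilon$ large. Then $\tau_R(\vec u)^2\lesssim\varepsilon$ throughout $J$. Fix $\varepsilon=\varepsilon(d)$ so small that (4.2) applies. Integrating (4.2) gives, with a dimensional constant,
$$\Lambda([s,t])\lesssim(1+\Lambda(J))\big(\|u_t(s)\|_2+\|u_t(t)\|_2\big)\qquad\text{for }[s,t]\subset J.\tag{4.3}$$

*Step 3: conclusion.* By Lemma 1(iii), after a symmetry preserving the time direction, $\sigma$ is as small as we like. Also $\|u_t(t_n)\|_2\lesssim\delta(t_n)\to0$ for some $t_n\to T_+$.

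Take $J=[s,t]=[0,t_n]$ in (4.3) and absorb $\Lambda(J)$ on the left. This gives $\Lambda([0,T_+))\lesssim\sigma$. Applying (4.3) to $[t,t_n]\subset[0,t_n]$ now gives (4.1). Finally $\langle Q,W^p\rangle=P_W+O(\sigma)\ne0$, so Lemma 5 applies.

If also $\delta(s_n)\to0$ with $s_n\to T_-$, then (4.3) gives $\Lambda([s_n,t_n])\to0$. Hence $u_t\equiv0$. ∎

## 5. Non-scattering solutions approach $\mathcal M$

**Proposition 8.** *If a solution in $\mathcal A$ does not scatter forward, then $E=E_W$ and $\liminf_{t\to T_+}\delta=0$.*

This includes the Kenig–Merle scattering theorem for $d\ge6$.

### 5.1. Compactness

Let $G$ be the group of maps $gu(s,y)=\lambda^au(t_0+\lambda s,x_0+\lambda y)$. We call $t_0$ the *base time* of $g$. The group preserves $S$ norms and acts unitarily on finite-energy free waves. On that space, $g_n\rightharpoonup0$ whenever $g_n$ leaves every compact subset of $G$. This follows from frequency separation and the Riemann–Lebesgue lemma.

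**Lemma 9.** *Let $u_n$ be solutions in $\mathcal A$, defined at time $0$, that do not scatter forward. Along a subsequence, there are $g_n\in G$ with base times $b_n\ge0$ such that $\|u_n\|_{S([0,b_n])}$ is bounded and the initial data of $g_nu_n$ converge weakly to those of a solution $U$ in $\mathcal A$ that does not scatter forward.*

*Proof.* First let $u$ be a solution in $\mathcal A$ with $\|u\|_{S(J)}=1$ on a compact interval $J$. Bernstein's inequality gives $\|\pi_{\le N}u\|_{S(J)}\lesssim(N|J|)^{1/q}$. So the frequencies above a small multiple of $|J|^{-1}$ have $S(J)$ norm at least $\frac12$. Apply (F4) to them and use (F1). We find $N\gtrsim|J|^{-1}$ and a point of $J\times\mathbb R^d$ where $|\pi_Nu|\gtrsim N^a$.

Since $|\partial_t\pi_Nu|\lesssim N^{a+1}$, this bound persists on a subinterval of $J$ of length $c/N$. Call that subinterval a *bubble*. Rescaling it to $[0,c]$ gives $g\in G$ with
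$$|\pi_1(gu)(s,0)|\ge c\quad(0\le s\le c),\qquad c=c(d)>0.\tag{5.1}$$
This bound survives weak limits and forces an $S([0,c])$ norm $\gtrsim1$.

Now split $[0,T_+(u_n))$ into consecutive intervals $J_n^0,J_n^1,\dots$ of unit $S$ norm. Choose a bubble in each, with rescaling $g_n^k$. By a diagonal argument, each sequence $g_n^k(g_n^l)^{-1}$ either converges in $G$ or leaves every compact set. Call $k$ and $l$ equivalent in the first case.

*There are only finitely many classes.* Take $m$ pairwise inequivalent indices, all at most $k_*$. For each such index $k$, apply Lemma 2 to $g_n^ku_n$ on the rescaling of $J_n^0\cup\dots\cup J_n^{k_*}$. If $u_n^-$ denotes the free wave with data $\vec u_n(0)$, then $g_n^ku_n^-\rightharpoonup U_k^-$. By (5.1) and the last part of Lemma 2, $\|U_k^-\|\gtrsim1$ with a dimensional constant. The waves $(g_n^k)^{-1}U_k^-$ are asymptotically orthogonal, so Bessel's inequality gives
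$$m\lesssim\sum_k\|U_k^-\|^2\le\limsup_n\|\vec u_n(0)\|_{\mathcal H}^2\le P_W .$$

Some class $k_0<k_1<\cdots$ is therefore infinite. Put $g_n=g_n^{k_0}$, and let $U$ be the solution whose data are a weak limit of those of $g_nu_n$. In the time variable of $g_nu_n$, the bubbles numbered $k_0,\dots,k_m$ converge to non-overlapping compact intervals in $[0,\infty)$. By Lemma 2 and (5.1), $U$ exists on these intervals and has $S$ norm $\gtrsim1$ on each. Since $m$ is arbitrary, $U$ does not scatter forward. Finally, $\|u_n\|^q_{S([0,b_n])}\le k_0+1$. ∎

Let $E_c$ be the infimum of the energies of solutions in $\mathcal A$ that do not scatter forward. Small data theory and the example $W$ give $0<E_c\le E_W$. By Lemmas 9 and 1(ii), the infimum is attained.

It suffices to prove Proposition 8 for every minimizer. Indeed, this gives $E_c=E_W$, and then every solution in the proposition is a minimizer. For the rest of the section, $u$ is a minimizer.

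**Lemma 10.** *There are $\lambda(t)>0$, $x(t)\in\mathbb R^d$ and a compact set $\mathcal K\subset\mathcal H\setminus\{0\}$ such that*
$$\big(\lambda(t)^au,\ \lambda(t)^{a+1}u_t\big)\big(t,x(t)+\lambda(t)\,\cdot\,\big)\in\mathcal K\qquad(0\le t<T_+).$$

*Proof.* Let $t_n\to T_+$, and apply Lemma 9 to $u_n=u(t_n+\cdot)$. Since $E(U)\ge E_c$, Lemma 1(ii) shows that the data of $g_nu_n$ converge strongly. The solution $U$ cannot scatter backward, since otherwise (F2) would bound $\|u\|_{S([0,t_n])}$.

The time $t_n$ corresponds to a time $s_n\le0$ for $g_nu_n$, and $\|g_nu_n\|_{S([s_n,0])}$ is bounded. By (F2), $s_n$ therefore stays in a compact part of the lifespan of $U$. Hence a subsequence of $\vec u(t_n)$ converges modulo spatial translations and scalings.

So the forward orbit is precompact modulo these symmetries. It is also bounded away from zero. We can thus rescale each $\vec u(t)$ to lie within $\frac12\|\phi_i\|_{\mathcal H}$ of one of finitely many nonzero $\phi_i$. These rescalings form a precompact set, because diverging rescalings of a convergent sequence tend weakly to zero. ∎

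By (F2), solutions with data in $\mathcal K$ exist on a common interval $[0,c]$. Cutting off the core of the data and using small data theory and finite speed of propagation gives the following. For each $\varepsilon>0$ there is $R$ such that, for all $s,t\in[0,T_+)$, the tail of $\vec u(t)$ outside the ball
$$|x-x(s)|\le R\lambda(s)+|t-s|$$
is at most $\varepsilon$.

If $T_+<\infty$, let $s\to T_+$. Then $\lambda(s)\le(T_+-s)/c\to0$, and $x(s)$ stays bounded because $\vec u(t)\ne0$. So $u$ is supported in a backward light cone, whose vertex we translate to the origin. If $T_+=\infty$, take $s=0$. In both cases we now have $T_+\in\{0,\infty\}$ and
$$\tau_{\beta|t|}(\vec u(t))\to0\quad\text{as }t\to T_+,\qquad\text{for every }\beta>1.\tag{5.2}$$
Since $\mathcal K$ is compact and avoids zero, (5.2) implies $\lambda(t)+|x(t)|\lesssim|t|$ near $T_+$.

### 5.2. A Morawetz estimate

Let $Zu=tu_t+x\cdot\nabla u+au$ and $m(t)=t^{-2}\int_{|x|<2|t|}(Zu)^2dx$. Fix $t_0$ near $T_+$. The measure $dt/|t|$ has infinite mass on $[t_0,T_+)$.

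**Lemma 11.** *The average of $m$ over $[t_0,t]$ with respect to $dt/|t|$ tends to zero as $t\to T_+$.*

*Proof.* Put $j=u_tZu+t\mathcal L$. The identities (2.3) combine to give
$$\partial_tj=\operatorname{div}(Zu\,\nabla u-x\mathcal L)+\mathcal L .$$
Let $\varphi$ and $\psi$ be smooth for $t\ne0$, compactly supported in $x$, and positively homogeneous in $(t,x)$ of degrees $-1$ and $-3$. Integration by parts and Euler's relation give
$$\frac d{dt}\int\varphi j=\int Zu\,(\varphi_tu_t-\nabla\varphi\cdot\nabla u),\qquad\frac d{dt}\int t\psi u^2=2\int\psi\,u\,Zu .$$

For $0<\varepsilon<1$, let $\rho=((1+\varepsilon)t^2-|x|^2)^{-1/2}$. Then
$$\rho_tu_t-\nabla\rho\cdot\nabla u=-\rho^3(Zu-au+\varepsilon tu_t).$$
Let $0\le\chi\le1$ be a smooth function of $x/t$ that equals one for $|x/t|^2\le1+\varepsilon/4$ and zero for $|x/t|^2\ge1+\varepsilon/2$. The quantity $M=\int\chi\,(\rho j-\frac a2t\rho^3u^2)$ satisfies $|M|\le C_\varepsilon$ and
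$$-M'=\int\chi\rho^3\,Zu\,(Zu+\varepsilon tu_t)-\int\rho\,Zu\,(\chi_tu_t-\nabla\chi\cdot\nabla u).$$

For fixed $\varepsilon$, the last integral is $o(1/|t|)$ by (5.2). In the first integral, use
$$2Zu\,(Zu+\varepsilon tu_t)\ge(Zu)^2-\varepsilon^2t^2u_t^2,\qquad1\lesssim|t|\rho\lesssim\varepsilon^{-1/2}.$$
By (5.2) again, the region where $\chi\ne1$ contributes $o(1)$ to $m$. Hence
$$-|t|M'\ge c\,m(t)-C\sqrt\varepsilon-o(1),$$
with $c,C$ independent of $\varepsilon$. Average this inequality, let $t\to T_+$, and then let $\varepsilon\to0$. ∎

### 5.3. Proof of Proposition 8

Shrink $c$ so that $c\lambda(t)\le|t|/2$ on $[t_0,T_+)$, and put $t_{k+1}=t_k+c\lambda(t_k)$. Then $t_k\to T_+$, because $\lambda$ is bounded below on compact subintervals. By Lemma 11, the mean of $m$ over $[t_k,t_{k+1}]$ tends to zero along a subsequence.

Along a further subsequence, $\lambda(t_k)/t_k\to\mu$ and $x(t_k)/t_k\to\ell$. Moreover, the rescalings of $u$ with parameters $(t_k,x(t_k),\lambda(t_k))$ converge in $C([0,c];\mathcal H)$ to a solution $U(s,y)$ of energy $E_c$. Passing to the limit in $Zu/t_k$ gives
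$$(1+\mu s)U_s+(\ell+\mu y)\cdot\nabla U+a\mu U=0\tag{5.3}$$
where $|\ell+\mu y|<2(1+\mu s)$. By (5.2), $U=0$ where $|\ell+\mu y|>1+\mu s$. So (5.3) holds everywhere.

**The case $\mu\ne0$ is impossible.** After a translation and possibly a time reversal, (5.3) says that $U=s^{-a}w(y/s)$ on an interval of positive times. Here $w\in H_0^1(B)$, with $B$ the unit ball, and $w\in L^q$ because $U\in S$.

Identify $B$ with the upper hemisphere $\mathbb S^d_+$ by $y\mapsto(y,h)$, where $h=\sqrt{1-|y|^2}$. Then
$$d\sigma=dy/h,\qquad\Delta_{\mathbb S}=\Delta-\sum_{i,j}y_iy_j\partial_i\partial_j-d\,y\cdot\nabla,$$
and the wave equation becomes
$$-\Delta_{\mathbb S}w+\tfrac{d(d-2)}4w=f(w).\tag{5.4}$$
Hardy's inequality gives $w/h^2\in L^2(B)$. Since $\frac43(p+\frac12)<q$, Hölder's inequality gives
$$\int|w|^{p+1}d\sigma\le\|w/h^2\|_{L^2(B)}^{1/2}\,\big\||w|^{p+1/2}\big\|_{L^{4/3}(B)}<\infty .$$

Let $\xi$ be a cutoff that vanishes for $h<\varepsilon$, equals one for $h>2\varepsilon$, and has $|\nabla_{\mathbb S}\xi|\lesssim1/h$. Testing (5.4) with $\xi^2w$ gives, uniformly in $\varepsilon$,
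$$\|\xi w\|_{H^1(\mathbb S^d_+)}^2\lesssim\int\big(|w|^{p+1}+w^2/h^2\big)\,d\sigma<\infty.$$
Hence $w\in H_0^1(\mathbb S^d_+)$. The operator in (5.4) is the conformal Laplacian, so stereographic projection turns $w$ into an $H_0^1(B)$ solution of $-\Delta v=f(v)$. By (F5), $w=0$. This contradicts $E_c>0$.

**The case $\mu=0$.** Now $U=w(y-\ell s)$, and $(\ell\cdot\nabla)^2w-\Delta w=f(w)$. Testing with $w$ gives $\|\nabla w\|_2^2=\|U_s\|_2^2+P(w)$. Therefore
$$E_c=\|U_s\|_2^2+P(w)/d .$$
By (2.3), the integrable vector field $\ell e+U_s\nabla U$ is divergence free, so its integral vanishes. Taking the scalar product with $\ell$ gives $\|U_s\|_2^2=|\ell|^2E_c$. Thus $P(w)=dE_c(1-|\ell|^2)$, and $|\ell|<1$ because $w\ne0$.

Put $\nu=\sqrt{1-|\ell|^2}$, and choose the first axis parallel to $\ell$. Then $Q(y)=w(\nu y_1,y')$ is a nonzero solution of $-\Delta Q=f(Q)$. So $\|\nabla Q\|_2^2=P(Q)$, and (F3) gives $P(Q)\ge P_W$. Consequently
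$$\nu P_W\le\nu P(Q)=P(w)=\nu^2dE_c\le\nu^2P_W .$$
Hence $\nu=1$, $E_c=E_W$ and $P(w)=P_W$. The last equality says that $\delta(t_k)\to0$ along the subsequence. ∎

## 6. Proof of the Theorem

Proposition 3 provides radial solutions $W^\pm$ of energy $E_W$ that converge exponentially. Lemma 1(i) gives the inequalities for their gradients.

Since $W^+(t)\in L^2$, Proposition 6 gives $T_-(W^+)>-\infty$. If $W^-$ did not scatter backward, Proposition 8, applied to its time reversal, would give $\liminf_{t\to T_-}\delta=0$. Proposition 7 would then make $W^-$ stationary, which it is not. So $W^-$ scatters backward and is global.

Now let $u$ have energy $E_W$.

(a) Here $\delta>0$. If $u$ scatters in both directions, it is global and belongs to $S(\mathbb R)$. Otherwise, after reversing time if necessary, it does not scatter forward. Propositions 8, 7 and 3 show in turn that $u=W^-$ up to symmetries. In particular, $u$ is global.

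(b) This is Lemma 1(i).

(c) Here $\delta<0$. If the lifespan is unbounded, we may assume $T_+=\infty$. Propositions 6 and 3 show that $u=W^+$ up to symmetries. ∎

## References

- [BCLPZ] A. Bulut, M. Czubak, D. Li, N. Pavlović, X. Zhang, *Stability and unconditional uniqueness of solutions for energy critical wave equations in high dimensions*, Comm. PDE 38 (2013). arXiv:0911.4534.
- [BE] G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).
- [BG] H. Bahouri, P. Gérard, *High frequency approximation of solutions to critical nonlinear wave equations*, Amer. J. Math. 121 (1999).
- [Bo] J. Bourgain, *Global wellposedness of defocusing critical nonlinear Schrödinger equation in the radial case*, J. Amer. Math. Soc. 12 (1999).
- [CFR] L. Campos, L. G. Farah, S. Roudenko, *Threshold solutions for the nonlinear Schrödinger equation*. arXiv:2010.14434.
- [CW] M. Christ, M. Weinstein, *Dispersion of small amplitude solutions of the generalized Korteweg–de Vries equation*, J. Funct. Anal. 100 (1991).
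- [DJKM] T. Duyckaerts, H. Jia, C. Kenig, F. Merle, *Soliton resolution along a sequence of times for the focusing energy critical wave equation*, Geom. Funct. Anal. 27 (2017). arXiv:1601.01871.
- [DKM] T. Duyckaerts, C. Kenig, F. Merle, *Solutions of the focusing nonradial critical wave equation with the compactness property*. arXiv:1402.0365.
- [DM] T. Duyckaerts, F. Merle, *Dynamics of threshold solutions for energy-critical wave equation*, Int. Math. Res. Pap. (2008). arXiv:0710.5934.
- [GMO] P. Gérard, Y. Meyer, F. Oru, *Inégalités de Sobolev précisées*, Séminaire Équations aux Dérivées Partielles, École Polytechnique (1996–97).
- [GV] J. Ginibre, G. Velo, *Generalized Strichartz inequalities for the wave equation*, J. Funct. Anal. 133 (1995).
- [KM] C. Kenig, F. Merle, *Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation*, Acta Math. 201 (2008). arXiv:math/0610801.
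- [KNS] J. Krieger, K. Nakanishi, W. Schlag, *Global dynamics away from the ground state for the energy-critical nonlinear wave equation*, Amer. J. Math. 135 (2013).
- [Le] H. Levine, *Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$*, Trans. Amer. Math. Soc. 192 (1974).
- [LZ] D. Li, X. Zhang, *Dynamics for the energy critical nonlinear wave equation in high dimensions*, Trans. Amer. Math. Soc. 363 (2011). arXiv:0911.4745.
- [NS] K. Nakanishi, W. Schlag, *Invariant manifolds around soliton manifolds for the nonlinear Klein–Gordon equation*. arXiv:1102.5583.
- [SS] J. Shatah, M. Struwe, *Well-posedness in the energy space for semilinear wave equations with critical growth*, Int. Math. Res. Not. (1994).
- [St] M. Struwe, *Variational Methods*, 4th ed., Springer, 2008.
- [Sz] R. Strichartz, *Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations*, Duke Math. J. 44 (1977).
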